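\documentclass[12pt]{article}
\usepackage{amsmath}
\def\Ai{\mathrm{Ai}}
\def\Bi{\mathrm{Bi}}
\def\R{\mathbf{R}}
\def\Rea{\mathrm{Re}\,}
\def\Ima{\mathrm{Im}\,}

\title{Energy levels of Schr\"odinger operators:\\ order and spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalues $E(n,\ell)$ of radial Schr\"odinger operators.
For all power potentials $r^\nu$ we prove a sharp inequality between
$E(n+1,\ell)$ and $E(n,\ell+\sqrt{\nu+2})$, conjectured for $\nu>2$ by
Martin, and we extend it to a class containing the positive
combinations of powers. We disprove his conjecture that the level spacing
decreases in every concave potential. We also show that it increases for
the quartic and the homogeneous anharmonic oscillators on the line.
\end{abstract}

\section{Introduction}

Bound states in a central field are described by the eigenvalue problem
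\begin{equation}\label{rad}
-\psi''+\left(\frac{\ell(\ell+1)}{r^2}+V(r)\right)\psi=E\psi,\qquad
\psi(r)\sim r^{\ell+1},\ r\to0,\qquad \psi(+\infty)=0,
\end{equation}
in which we allow every real $\ell\geq 0$. Let $E(n,\ell)$ be the eigenvalue
whose eigenfunction has $n$ positive zeros. When $V'>0$, we put
$$k(r)=3+rV''(r)/V'(r).$$
In classical mechanics, $\sqrt{k(r)}$ is the ratio of the radial and angular
frequencies near the circular orbit of radius $r$. The {\em power
potentials} $V_\nu=r^\nu/\nu$, $\nu>-2$, where $V_0=\log r$, have $k=\nu+2$.

For the Coulomb potential and the harmonic oscillator,
$E(n+1,\ell)=E(n,\ell+\sqrt{k})$. Baumgartner, Grosse and Martin
\cite{BGM1,BGM2} proved that for $\alpha=1$ and $\alpha=2$ the condition
$k<\alpha^2$ implies
\begin{equation}\label{order}
E(n+1,\ell)<E(n,\ell+\alpha),
\end{equation}
while $k>\alpha^2$ implies the opposite inequality. Their criteria for other
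$\alpha$ are not optimal: for $V=r^4$ they give (\ref{order}) with
$\alpha=3$. The book \cite{GM} is a general reference.

Martin's survey \cite[Section 2]{M} states the conjecture that $k\leq\alpha^2$
implies (\ref{order}) for every $\alpha>2$. His example is $V=r^4$,
$\alpha=\sqrt6$, and he reports a proof for $V=r^5$ and $n=0$.

We prove the conjecture for all power potentials and their positive
combinations, for all $n$ and $\ell$. More generally, we prove it when $k$ is
bounded away from zero and does not decrease too fast (Theorem~1). We
have not been able to remove these two restrictions. For $1<\alpha<2$ we
prove the opposite inequality, with no condition on $k'$ (Theorem~2).
This gives the best constant for every power potential. The
classical counterpart of the last result is the monotonicity of the
apsidal angle, see \cite{R}.

The rest of the paper concerns the gaps between consecutive eigenvalues.
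Martin, Richard and Taxil \cite{MRT} studied their monotonicity for small
perturbations of the harmonic oscillator. On the basis of the WKB
approximation, Martin \cite[Section 3]{M} conjectured that the gaps
$E(n+1,0)-E(n,0)$ decrease for every concave potential.
Theorem~3 shows that this is false.

In sections \ref{phase}--\ref{line} we prove that the gaps increase for the
potentials $x^{2M}$, $x^4+ax^2$ and $x^6+ax^2$ on the whole line (Theorem~4).
For the first two gaps, the non-strict inequality is a known consequence
of the GHS correlation inequality \cite{EMN}. The facts on subdominant
solutions which we need are stated in Appendix~A.

\section{Wronskian identity}\label{wr}

In this section and the next, we assume that $V\in C^3(0,\infty)$, that $V'>0$,
and that {\em $k$ lies between two positive constants}. Put $p=r^3V'$, so that
$rp'=kp$. Then $r^2V=O(r^c)$ as $r\to0$, for some $c>0$, and
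$r^2(V(\infty)-V(r))\geq p(r)/2\to\infty$ as $r\to\infty$. So the eigenvalues
$E(n,\ell)<V(\infty)$ exist for all $n$ and $\ell$. They are continuous and
strictly increasing in $\ell$, and tend to $V(\infty)$ as $\ell\to\infty$.

Fix $n$ and $\ell$. There is a unique $d>0$ such that
$$E:=E(n+1,\ell)=E(n,\ell+d),$$
and (\ref{order}) means that $d<\alpha$.

We set $r=e^t$ and denote $d/dt$ by a dot. The function $U=r^2(V-E)$ satisfies
\begin{equation}\label{U}
\dot U=2U+p,\qquad \ddot U=2\dot U+kp.
\end{equation}
Dividing the two eigenfunctions by $\sqrt r$, we obtain solutions of
$$\ddot v_i=(U+\mu_i^2)v_i,\qquad \mu_0=\ell+d+1/2,\quad \mu_1=\ell+1/2,$$
where $v_0$ has $n$ zeros and $v_1$ has $n+1$ zeros. As $t\to-\infty$,
the functions $U,\dot U,\ddot U$ tend to zero exponentially, and
$v_i\sim e^{\mu_it}$, $\dot v_i\sim\mu_ie^{\mu_it}$. As $t\to+\infty$, the
functions $U,\dot U,\ddot U$ grow at most exponentially and $U\to+\infty$,
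so $v_i$ and $\dot v_i$ decay faster than every exponential.

Consider the Wronskian
$$w=\dot v_0v_1-v_0\dot v_1,\qquad \dot w=sd\,v_0v_1,\qquad
\mbox{where}\quad s=\mu_0+\mu_1=2\ell+1+d.$$
{\em It is positive.} This is the fact which permits one to remove two adjacent
levels by a Darboux transform \cite{K,A}, and we recall the proof.
By Sturm's theorem, $v_1$ has exactly one zero in each of the $n+1$ nodal
intervals of $v_0$. At the $j$-th zero of $v_1$, the signs of $v_0$ and
$\dot v_1$ are $(-1)^{j-1}$ and $(-1)^j$. At the $j$-th zero of $v_0$, both
$\dot v_0$ and $v_1$ have the sign $(-1)^j$. Thus $w$ is positive at all its
critical points, and $w(\pm\infty)=0$.

With $q=U+(s^2+d^2)/4$, we have
$$\frac{d^2}{dt^2}(v_0v_1)=2\dot v_0\dot v_1+2qv_0v_1,\qquad
\frac{d}{dt}(\dot v_0\dot v_1)=q\frac{d}{dt}(v_0v_1)-\frac{sd}{2}w.$$
Elimination of $\dot v_0\dot v_1$ gives
$$\left(\frac{d^2}{dt^2}-s^2\right)\left(\frac{d^2}{dt^2}-d^2\right)w
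=4U\ddot w+2\dot U\dot w.$$
We multiply this by $e^{-\sigma t}$, where $\sigma<s$, and integrate by parts
over $\R$. There are no boundary terms, since $w$ and its first three
derivatives are $O(e^{st})$ at $-\infty$. The result is a relation of
hypervirial type:
\begin{equation}\label{id}
(\sigma^2-s^2)(\sigma^2-d^2)\int e^{-\sigma t}w\,dt
=2\int e^{-\sigma t}L_\sigma w\,dt,
\end{equation}
where $L_\sigma=\ddot U-3\sigma\dot U+2\sigma^2U$. The same differential
expression occurs in the criteria of \cite{BGM2}. By (\ref{U}),
\begin{align}
L_\sigma&=(k-\sigma^2)p+(\sigma-1)(\sigma-2)\dot U\label{L1}\\
&=(k+2-3\sigma)p+2(\sigma-1)(\sigma-2)U,\label{L2}
\end{align}
and differentiation of (\ref{L2}) gives
\begin{equation}\label{L3}
\frac{d}{dt}\left(e^{-2t}L_\sigma\right)
=e^{-2t}p\left(\dot k+(k-\sigma)(k-2\sigma)\right).
\end{equation}

Since $s>1$, we can take $\sigma=1$ in (\ref{id}). As $L_1=(k-1)p$, this
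recovers the theorem of \cite{BGM1}:
\begin{equation}\label{bgm}
k<1\ \mbox{everywhere implies}\ d<1,\qquad
k>1\ \mbox{everywhere implies}\ d>1.
\end{equation}
Since $s>d$, we can also take $\sigma=\pm d$, and then the left hand side
vanishes:
\begin{equation}\label{two}
\int e^{-dt}L_dw\,dt=0,\qquad \int e^{dt}L_{-d}w\,dt=0.
\end{equation}
The sharp constants come from comparing these two equations.

\section{Order of levels}

\noindent
{\bf Theorem 1.} {\em Let $\alpha>2$ or $0<\alpha<1$. Suppose that
$k\leq\alpha^2$ and
\begin{equation}\label{reg}
rk'\geq-(k+\alpha)(k+2\alpha)
\end{equation}
on $(0,\infty)$. Then $E(n+1,\ell)<E(n,\ell+\alpha)$ for all $n\geq0$ and
$\ell\geq0$.}
\vspace{.1in}

{\em Proof.} Suppose that $d\geq\alpha$. Then $(d-1)(d-2)>0$; in the case
$\alpha<1$ this follows from (\ref{bgm}).

By (\ref{L3}) and (\ref{reg}), the function $e^{-2t}L_{-d}$ is non-decreasing.
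By (\ref{L2}) it is positive for large $t$, so by (\ref{two}) it also takes
negative values. Thus there is $t_0$ such that $(t-t_0)L_{-d}(t)\geq0$ for all $t$.
The second equation (\ref{two}) now gives
$$\int e^{-dt}L_{-d}w\,dt
=\int\left(e^{-2dt}-e^{-2dt_0}\right)e^{dt}L_{-d}w\,dt<0.$$
We subtract the first equation (\ref{two}). Since $L_{-d}-L_d=6d\,\dot U$, we obtain
$$\int e^{-dt}\dot Uw\,dt<0.$$
But by (\ref{L1}), the first equation (\ref{two}) can be written as
$$\int e^{-dt}(k-d^2)pw\,dt+(d-1)(d-2)\int e^{-dt}\dot Uw\,dt=0.$$
The first summand is non-positive and the second is negative.
This contradiction proves the theorem.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $1<\alpha<2$, and suppose that $k\geq\alpha^2$ on
$(0,\infty)$. Then $E(n+1,\ell)>E(n,\ell+\alpha)$ for all $n\geq0$ and
$\ell\geq0$.}
\vspace{.1in}

{\em Proof.} Suppose that $d\leq\alpha$. Then $k\geq d^2$, and $1<d<2$ by
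(\ref{bgm}). So (\ref{L1}) and (\ref{two}) imply
\begin{equation}\label{signs}
\int e^{-dt}\dot Uw\,dt\geq0,\qquad\int e^{dt}\dot Uw\,dt\leq0.
\end{equation}
In particular, $\dot U$ has a zero $t_0$. By (\ref{U}), the derivative of
$e^{-2t}\dot U$ is $e^{-2t}kp>0$. Therefore
$$\int \sinh\bigl(d(t-t_0)\bigr)\,\dot Uw\,dt>0,$$
which contradicts (\ref{signs}).
\vspace{.1in}

Condition (\ref{reg}) is linear in the potential: it says that
$\ddot p+3\alpha\dot p+2\alpha^2p\geq0$. So it holds for every finite sum
$\sum c_jV_{\nu_j}$ with $c_j>0$. For such a sum, $k(r)$ is a weighted mean of
the numbers $\nu_j+2$. We obtain
\vspace{.1in}

\noindent
{\bf Corollary.} {\em For the potential $V_\nu$ and all $n\geq0$, $\ell\geq 0$,
\begin{align*}
E(n+1,\ell)&<E(n,\ell+\sqrt{\nu+2})\quad\mbox{if}\quad \nu>2\
\mbox{ or }\ {-2}<\nu<-1,\\
E(n+1,\ell)&>E(n,\ell+\sqrt{\nu+2})\quad\mbox{if}\quad {-1}<\nu<2.
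\end{align*}
The first inequality also holds for positive combinations of power
potentials with largest exponent $\nu$, and the second for those with
smallest exponent $\nu$.}
\vspace{.1in}

The constant $\sqrt{\nu+2}$ is best possible for every $n$. Indeed, for
$V=V_\nu$, a shift of $t$ makes $U$ a multiple of a fixed function, with a
factor which tends to infinity with $\ell$. At the minimum of $U$ we have
$U=-p/2$ and $\ddot U=kp$. With this value of $p$, the harmonic approximation
\cite{Simon} gives
$$\mu_i^2=p/2-\bigl(2(n+i)+1+o(1)\bigr)\sqrt{kp/2},\qquad \ell\to\infty.$$
So $d=\mu_0-\mu_1\to\sqrt{k}$.

Iteration gives statements about integer angular momenta. For example,
$E(n+2,\ell)<E(n,\ell+5)$ for all potentials $r^4+ar^2$, $a\geq0$, because
$2\sqrt6<5$.

\section{Concave potentials}

\noindent
{\bf Theorem 3.} {\em Let $0<c<1$, let $N$ be a positive integer, and let
$$V(r)=\min\{r,\ D+c(r-D)\}.$$
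If $D$ is sufficiently large, then the sequence of gaps $E(n+1,0)-E(n,0)$
has $N$ consecutive terms which strictly increase.}
\vspace{.1in}

A uniformly small change of $V$ produces a uniformly small change of the
eigenvalues. So there are also counterexamples which are real analytic,
increasing and strictly concave.
\vspace{.1in}

{\em Proof.} Put $H(x)=\Bi(-x)+i\Ai(-x)$ and $\phi=\arg H$. Then $H''=-xH$ and
$\Ima(H'\overline H)=1/\pi$, so $\phi'=1/(\pi|H|^2)$. The asymptotics of the
modulus of Airy functions \cite[\S9.8]{DLMF} give
\begin{equation}\label{airy}
\phi'(x)\sim\sqrt x,\qquad\phi''(x)\sim1/(2\sqrt x),\qquad x\to+\infty.
\end{equation}
Let $f(x)=\Ai(-c^{-2/3}x)$, so that $c^2f''=-xf$, and write $E=D+x$.
The solution of (\ref{rad}) with $\ell=0$ which decays at infinity is
$f(x-c(r-D))$ for $r\geq D$. The solution which vanishes at $0$ is
$\Ima\bigl(H(E)\overline{H(E-r)}\bigr)$ for $r\leq D$. Their Wronskian at $r=D$
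vanishes exactly when $H(E)\overline{F(x)}$ is real, where
$$F=H'f-cHf'.$$
This function has no real zeros, because $H'/H$ is never real. So, with
$\eta=-\arg F$, the eigenvalues are determined by
\begin{equation}\label{quant}
\Theta(x):=\phi(D+x)+\eta(x)\in\pi\mathbf{Z}.
\end{equation}

We have $F'=(1-c)(H'f'+xHf/c)$, which gives
$$\eta'=\frac{1-c}{\pi c}\cdot\frac{c^2f'^2+xf^2}{|F|^2},\qquad
|F|^2=|H'|^2f^2+c^2|H|^2f'^2-c(|H|^2)'ff'.$$
At a zero $x_0$ of $f$, the derivative of $c^2f'^2+xf^2$ vanishes, and the
derivative of $|F|^2$ equals $-c(1-c)(|H|^2)'f'^2$. Hence
$$\eta''(x_0)=-\left(\frac{1-c}{c}\right)^2\phi''(x_0).$$
By (\ref{airy}), this is negative if the zero $x_0$ is large. We fix a compact
interval $I$ around such a zero on which $\eta''<0$. It does not depend on $D$.

When $D\to\infty$, we have $\phi''(D+x)\to0$ and $\phi'(D+x)\to\infty$
uniformly on $I$. So $\Theta$ becomes increasing and strictly concave on $I$,
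and the number of solutions of (\ref{quant}) in $I$ tends to infinity.
The gaps between these solutions increase. This proves the theorem.

\section{Phase of an anharmonic oscillator}\label{phase}

Now we consider the problem
\begin{equation}\label{osc}
-y''+V(x)y=\lambda y,\qquad y(\pm\infty)=0,
\end{equation}
where $V$ is one of the polynomials
\begin{equation}\label{list}
x^{2M}\quad(M=2,3,\ldots),\qquad x^4+ax^2,\qquad x^6+ax^2\quad(a>0).
\end{equation}
In all cases $2M$ denotes the degree. Let $\lambda_0<\lambda_1<\ldots$ be the
eigenvalues. We are going to interpolate the index $m$ by a concave
function of $\lambda_m$, up to a small error. For $V=x^4$, the resulting
equation (\ref{Psi}) is a form of the exact quantization condition of
Balian, Parisi and Voros, see \cite{V}.

Let $y_j$ be the subdominant solutions of Appendix~A. We take
$j=\lceil M/2\rceil$, $\beta=j\pi/(M+1)$ and $Y=y_j$, and put
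$$A(\lambda)=Y(0,\lambda),\qquad B(\lambda)=y_0Y'-y_0'Y.$$
Thus $\beta=\pi/2$ for odd $M$, and $\pi/3\leq\beta<\pi/2$ for even $M$.
For all potentials (\ref{list}) except $x^4+ax^2$, we can normalize $Y$ so that
\begin{equation}\label{rot}
Y(x,\lambda)=y_0(e^{-i\beta}x,e^{2i\beta}\lambda).
\end{equation}

\noindent
{\bf Lemma 1.} {\em The zeros of $B$ lie in the quadrant $\Rea\lambda\leq0$,
$\Ima\lambda>0$. The zeros of $A$ lie in the quadrant $\Rea\lambda<0$,
$\Ima\lambda\leq0$. If $M=2$, then $B$ is constant and the zeros of $A$
satisfy $|\Ima\lambda|\leq\sqrt3\,|\Rea\lambda|$.}
\vspace{.1in}

{\em Proof.} Let $M=2$, $V=x^4+ax^2$, $a\geq 0$. Then $j=1$, so $B$ is constant.
Suppose that $A(\lambda)=0$. We multiply (\ref{osc}) by $\overline Y$ and
integrate along the ray $x=te^{\pi i/3}$:
$$\lambda\int|Y|^2dt=e^{-2\pi i/3}\int\left(|Y'|^2+t^4|Y|^2\right)dt
+ae^{2\pi i/3}\int t^2|Y|^2dt.$$
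So $\Rea\lambda<0$ and $|\Ima\lambda|\leq\sqrt3\,|\Rea\lambda|$.
For $u(t)=Y(it)$ we have
$$\Ima(\overline uu')(t)=\Ima\lambda\int_0^t|u|^2.$$
By (\ref{out}) in Appendix~A this is negative for large $t$, so $\Ima\lambda<0$.

Let $M\geq3$. The zeros of $y_0(0,\lambda)$ are positive, so by (\ref{rot}) the
zeros of $A$ have argument $-2\beta$. By Theorem~B, every zero of $B$ has the
form $e^{-i\beta}\rho$ with real $\rho$. It remains to exclude $\rho\geq0$.
Put $\mathcal{M}(\lambda)=y_0'(0,\lambda)/y_0(0,\lambda)$. By (\ref{rot}), such a zero
would make $e^{-i\beta/2}\mathcal{M}(e^{i\beta}\rho)$ real. On the other hand,
\begin{equation}\label{green}
-\mathcal{M}(\lambda)|y_0(0)|^2=\int_0^\infty\left(|y_0'|^2+V|y_0|^2\right)dx
-\lambda\int_0^\infty|y_0|^2dx,
\end{equation}
which shows that this number has positive imaginary part. The lemma is proved.
\vspace{.1in}

The functions $A$ and $B$ are entire, of order less than $1$. By Hadamard's
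theorem, $\Psi=2\arg(B/A)$ satisfies
\begin{equation}\label{sum}
\Psi'(\lambda)=2\sum\frac{\eta}{(\lambda+\xi)^2+\eta^2},\qquad\lambda>0.
\end{equation}
Here $-\xi+i\eta$ runs over the zeros of $B$ and the conjugates of the
non-real zeros of $A$, so that $\xi\geq0$ and $\eta>0$.

\section{Estimate on the imaginary axis}

Put $I_M=\int_0^1\sqrt{1-t^{2M}}\,dt$. These numbers increase with $M$, and
their expression by the Beta function gives $I_2>0.874$, $I_4>0.93$.
\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em For $\lambda>0$ we have
$\arg\bigl(Y'(0)/Y(0)\bigr)=\pi/2+\epsilon(\lambda)$, where $\epsilon=0$ if
$M$ is odd. If $M$ is even, then $0<\epsilon<\pi/2$ and}
$$\epsilon(\lambda)\leq 1/\sinh S(\lambda),\qquad
S(\lambda)=2I_M\lambda^{(M+1)/(2M)}.$$

{\em Proof.} For odd $M$ we have $Y'(0)/Y(0)=-i\mathcal{M}(-\lambda)$, and
$\mathcal{M}(-\lambda)<0$ by (\ref{green}).

Let $M$ be even. Then $u(t)=Y(it)$ satisfies $u''=Qu$, where
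$Q=\lambda+at^2-t^{2M}$, with $a=0$ for the homogeneous potentials. The function
$\Ima(\overline uu')$ is constant, and by (\ref{out}) we can normalize $u$ so
that this constant is $-1$. Put $h=-\Rea(\overline uu')$. Then
$$|uu'|^2=1+h^2,\qquad h'=-|u'|^2-Q|u|^2,\qquad
\frac{Y'(0)}{Y(0)}=\frac{-1+ih(0)}{|u(0)|^2}.$$
So it is enough to prove that $h(0)\geq\sinh S$.

Let $t_0$ be the positive zero of $Q$. First we show that $h(t_0)\geq0$.
For $t>t_0$ put $\kappa=\sqrt{-Q}$ and $\gamma=\kappa'/\kappa^2$. We have
$\kappa^2=t^{2M}(1-b(t))$, where $b$ is convex and decreasing. So
$\log\kappa$ is increasing and concave, and $\gamma$ decreases to $0$.
The function $J=|u'|^2/\kappa+\kappa|u|^2$ satisfies $J\geq2$ and $J'=\gamma h'$.
By (\ref{out}), $J\to2$ and $h\to0$ at infinity. Therefore
$$0\leq J-2=\gamma h-K,\qquad\mbox{where}\quad K(t)=-\int_t^\infty\gamma'h.$$
It follows that $(K/\gamma)'=\gamma'(\gamma h-K)/\gamma^2\leq0$.
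Since $h\to0$, we have $K/\gamma\to0$. Thus $h\geq K/\gamma\geq0$ on
$(t_0,\infty)$.

On $[0,t_0]$ we have $Q\geq0$, so $h'\leq-2\sqrt{Q}\sqrt{1+h^2}$.
Integration gives
$$\mathrm{arcsinh}\,h(0)\geq2\int_0^{t_0}\sqrt Q\,dt\geq S,$$
and the lemma follows.

\section{Spacing on the line}\label{line}

\noindent
{\bf Theorem 4.} {\em For each of the potentials $(\ref{list})$, the gaps
$\lambda_{m+1}-\lambda_m$, $m\geq0$, strictly increase.}
\vspace{.1in}

{\em Proof.} We have $B/A=y_0(0)Y'(0)/Y(0)-y_0'(0)$. By Lemma~2, for
$\lambda>0$ this number is real exactly when $y_0(0)=0$, that is at the
eigenvalues with odd index. In particular the sum (\ref{sum}) is not empty,
so $\Psi$ is strictly increasing and strictly concave on $(0,\infty)$.
At the eigenvalues with even index, $y_0'(0)=0$, and $\arg(B/A)$ equals
$\pi/2+\epsilon$ modulo $\pi$. After adding a constant to $\Psi$, we obtain
\begin{equation}\label{Psi}
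\Psi(\lambda_m)=\pi m\quad(m\ \mbox{odd}),\qquad
\Psi(\lambda_m)=\pi m+2\epsilon(\lambda_m)\quad(m\ \mbox{even}).
\end{equation}

We have to prove that $\lambda_{n-1}+\lambda_{n+1}>2\lambda_n$ for $n\geq1$.
If $n$ or $M$ is odd, then
$\Psi(\lambda_{n-1})+\Psi(\lambda_{n+1})\geq2\Psi(\lambda_n)$, and the
inequality follows from concavity.

Let $n$ and $M$ be even, and suppose that the inequality fails. We will see
that $\Psi$ is then nearly linear on a long interval, which produces too
many eigenvalues. Put $E=\lambda_n$, $\delta=\lambda_n-\lambda_{n-1}<E$,
$\epsilon=\epsilon(E)$, $S=S(E)$, and
$$G_i=2\Psi(E+i\delta)-\Psi(E+(i+1)\delta)-\Psi(E+(i-1)\delta),\qquad i\geq0.$$
Our assumption and (\ref{Psi}) give $G_0\leq4\epsilon$. Since $n\geq2$,
summation gives, for every integer $P\geq2$,
\begin{equation}\label{long}
\Psi(PE)>\Psi(E+(P-1)\delta)\geq\pi(P+1)+2\epsilon P-\sum_{i=0}^{P-2}(P-1-i)G_i.
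\end{equation}

{\em Case $M\geq4$.} A term of (\ref{sum}) contributes to $G_i$ the amount
$$2\arctan\frac{2\delta^2\eta z}
{\eta^4+(2z^2+\delta^2)\eta^2+z^2(z^2-\delta^2)},\qquad z=E+i\delta+\xi>\delta.$$
The denominator increases with $z$, and $z\leq(i+1)(E+\xi)$. Hence
$G_i\leq(i+1)G_0$, and the sum in (\ref{long}) is at most $2\epsilon P^3/3$.

Inserting Neumann conditions at $\pm\lambda_m^{1/(2M)}$ and dropping
the potential between these points, we obtain
\begin{equation}\label{count}
m\leq(2/\pi)\lambda_m^{(M+1)/(2M)}.
\end{equation}
So $X:=(2/\pi)E^{(M+1)/(2M)}\geq2$, and $S=\pi I_MX>2.91X$. Choose an odd $P$
with $X^{8/3}<P\leq X^{8/3}+2$. Then
$$Pe^{-0.97X}\leq\left(\frac{8}{2.91\,e}\right)^{8/3}+2e^{-1.94}<1.32,$$
so $P^3<2.3\,e^S$. By Lemma~2, $\epsilon<2.01\,e^{-S}$, and thus
$2\epsilon P^3/3<\pi$. Now (\ref{long}) gives $\Psi(PE)>\pi P$, that is
$\lambda_P<PE$. By (\ref{count}), $P<XP^{5/8}$, contrary to the choice of $P$.

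{\em Case $M=2$.} By Lemma~1, $\eta\leq\sqrt3\,\xi$ in (\ref{sum}), so
$-\Psi''$ decreases on $(0,\infty)$. Hence $G_i\leq G_0$, and (\ref{long}) gives
\begin{equation}\label{long2}
\Psi(PE)>\pi(P+1)-2\epsilon(P-1)^2.
\end{equation}
Comparing $V$ with the smaller potential $\sigma^2x^2-\sigma^4/4$, where
$\sigma^3=2m+1$, we obtain
\begin{equation}\label{count2}
2m+1\leq(4\lambda_m/3)^{3/4}.
\end{equation}
So $Z:=(4E/3)^{3/4}\geq5$, and $S=2I_2(3/4)^{3/4}Z>1.4Z$. Choose
$P=\lceil Z^4/6\rceil\geq105$. By Lemma~2,
$$\epsilon(P-1)<\frac{Z^4}{6\sinh(1.4Z)}\leq\frac{625}{6\sinh 7}<\frac{\pi}{10}.$$
Now (\ref{long2}) gives $\Psi(PE)>\pi\bigl(2+4(P-1)/5\bigr)$. So there is an odd
$m\geq4(P-1)/5$ with $\lambda_m<PE$. By (\ref{count2}),
$$1.6P-0.6\leq2m+1<ZP^{3/4}\leq6^{1/4}P<1.57P.$$
Thus $P<20$. This contradiction completes the proof.

\section*{Appendix A. Subdominant solutions}

Let $V$ be one of the polynomials (\ref{list}), and let
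$$\Sigma_j=\left\{x:\left|\arg x-\frac{j\pi}{M+1}\right|<\frac{\pi}{2M+2}\right\}.$$

\noindent
{\bf Theorem A} (Sibuya \cite{Sibuya}). {\em The differential equation in
$(\ref{osc})$ has solutions $y_j(x,\lambda)$ which tend to $0$ in $\Sigma_j$, with
the following properties. They are entire, and for fixed $x$ both $y_j$ and
$y_j'$ are of order at most $(M+1)/(2M)$ in $\lambda$. The solution $y_0$ is
real for real $x$ and $\lambda$. The Wronskian of $y_j$ and $y_{j+1}$ is
non-zero and does not depend on $\lambda$. In closed subsectors of
$\Sigma_{j-1}\cup\overline{\Sigma_j}\cup \Sigma_{j+1}$,
$$y_j\sim c_jV^{-1/4}\exp\left((-1)^{j+1}\int^x\sqrt V\,dx\right),\qquad
y_j'\sim(-1)^{j+1}x^My_j,\qquad x\to\infty,$$
where $\sqrt V\sim x^M$, and $c_j\neq0$ does not depend on $\lambda$.}
\vspace{.1in}

When $M$ is even and $j=M/2$, the positive imaginary ray bounds $\Sigma_j$, and
$\sqrt V$ is real on it near infinity. So $u(t)=y_j(it,\lambda)$ satisfies
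\begin{equation}\label{out}
u'\sim-it^Mu,\qquad t^M|u|^2\to\mathrm{const}>0,\qquad t\to+\infty.
\end{equation}

The next statement consists of two known theorems on the reality of
PT-symmetric spectra, written after a rotation of the independent variable.
\vspace{.1in}

\noindent
{\bf Theorem B.} {\em The zeros of $\lambda\mapsto y_0y_j'-y_0'y_j$ lie on the
line $e^{-\pi ij/(M+1)}\R$ in each of the following cases:

{\rm a)} $V=x^{2M}$ and $2\leq j\leq M$ {\rm (Shin \cite{Shin})};

{\rm b)} $V=x^6+ax^2$, $a\geq0$ and $j=2$ {\rm (Dorey, Dunning and Tateo \cite{DDT})}.}

\end{document}
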